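\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations via one long excursion]{Large deviations for occupation and waiting times via one long excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sera's large deviation estimates accompanying the Darling--Kac theorem and the two generalized arcsine laws of infinite ergodic theory. The hypotheses and conclusions are unchanged. Instead of inverting double Laplace transforms, we show that each of the three rare events is caused by one long excursion, and we compute the expected number of such excursions.
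\end{abstract}

\subjclass[2020]{Primary 37A40; Secondary 37A50, 60F10}
\keywords{infinite ergodic theory, large deviations, Darling--Kac theorem, generalized arcsine laws, single big jump}

\maketitle

\section{Introduction}

An orbit of a conservative ergodic transformation with an infinite invariant measure spends most of its time on long excursions from a given set $Y$ of finite measure. Three distributional limit theorems make this precise. The Darling--Kac theorem concerns the number $S_n^Y$ of visits to $Y$ up to time $n$, the Dynkin--Lamperti arcsine law concerns the time $Z_n^Y$ of the last of these visits, and the Lamperti arcsine law concerns the time $S_n^A$ spent in a set $A$ of infinite measure; see \cite{Aa81,Tha98,Tha02,ThZw,Zwe07}. Sera \cite{Ser} found sharp asymptotics for the probability that one of these quantities is far below its typical size. Our purpose is to give a simpler proof of these results in their full generality. An example shows what they say and why they should hold.

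\begin{Ex}[Boole's transformation]
Let $Tx=x-1/x$ on $\mathbb R$, with Lebesgue measure $\mu$, and let $Y=[-2^{-1/2},2^{-1/2}]$ and $A=(2^{-1/2},\infty)$. By \cite[Example 1.1 and Section 8]{Ser}, the theorems below apply to this map. They give probability measures $\nu,\nu'$ on $Y$ such that
\[
 \nu(Z_n^Y\le m)\sim\nu'(S_n^A\le m)\sim\frac2\pi\sqrt{\frac mn}
 \qquad(m\to\infty,\ m=o(n)),
\]
and they give
\[
 \mu(Y\cap\{S_n^Y\le m\})\sim m\sqrt{2/n}
 \qquad(m\to\infty,\ m=o(\sqrt n)).
\]
Now the points of $Y$ that start an excursion longer than $n$ have measure about $\sqrt{2/n}$. For $S_n^Y\le m$ the orbit has about $m$ opportunities to start such an excursion. For $Z_n^Y\le m$ it has one at each visit to $Y$ before time $m$, so about $\sqrt{2m}/\pi$ on average. In both cases the answer is the number of opportunities multiplied by $\sqrt{2/n}$.
\end{Ex}

The proof in \cite[Sections 4--7]{Ser}, modelled on work of Kasahara and Yano on diffusions \cite{KasYan}, is the only one we know in this generality. For each of the three quantities it derives an identity for a double Laplace transform, isolates the dominant term, and inverts in both variables.

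We justify the count in the example directly. Give each excursion a \emph{cost}: its length for $Z_n^Y$, the constant $1$ for $S_n^Y$, and its time in $A$ for $S_n^A$. The opportunities are the visits to $Y$ made before the total cost exceeds $m$. Lemma \ref{Lem:renewal} counts them, by a telescoping sum and Karamata's argument in one variable. This already settles the case of $Z_n^Y$. Lemma \ref{Lem:jump} shows, by an elementary inequality, that the contribution of several excursions acting together is of second order. That lemma alone settles the case of $S_n^Y$, with no transform at all, and the two lemmas together settle the case of $S_n^A$.

Several ingredients come from earlier work. The decomposition at the last visit is classical in renewal theory, and it underlies Thaler's arcsine law \cite{Tha98}. For subordinators, where it expresses the law of the last visit through the potential measure and the L\'evy tail, the analogue of Theorem \ref{Thm:Z} is due to Mori, Noba and Sera \cite{MNS}. Lemma \ref{Lem:renewal} is a version of the asymptotic renewal equation \cite[Section 3.8]{Aa97}; its use of uniform sweeping to replace a density by its limit comes from \cite[Lemma 4.2]{ThZw} and \cite[Lemmas 4.3--4.5]{Ser}. Lemma \ref{Lem:jump} is an instance of the single big jump principle for heavy-tailed sums (see \cite{Hey}). Bonferroni-type inequalities were applied to dependent sums of this kind in \cite{JR} and \cite[Section 3.2]{DN}, and a bound on the transfer operator applied to the truncated return time serves as a correlation condition in \cite[Theorem 2.2]{AZ}. What we add is the reduction of all three problems to a sum over excursions stopped by their cost, and the observation that Sera's hypotheses are enough to control pairs of terms in that sum. No result of \cite{Ser} is used in the proofs.

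Section \ref{Sec:Pre} fixes notation and lists the standard facts we need. The theorems are stated in Section \ref{Sec:Main}, and the two lemmas are proved in Section \ref{Sec:Ana}. Sections \ref{Sec:Z}, \ref{Sec:SY} and \ref{Sec:SA} apply them to the three costs.

\section{Preliminaries}\label{Sec:Pre}

Throughout, $T$ is a conservative, ergodic, measure-preserving transformation of a $\sigma$-finite measure space $(X,\mathcal A,\mu)$ with $\mu(X)=\infty$, and $Y\in\mathcal A$ satisfies $0<\mu(Y)<\infty$. Null sets are ignored. We write $\|\cdot\|$ for the $L^\infty$ norm, $d\mu_f=f\,d\mu$, $x\wedge y=\min\{x,y\}$, and $[t]$ for the integer part of $t$. Put
\[
 S_n^A=\sum_{k=1}^n1_A\circ T^k,\qquad
 Z_n^Y(x)=\max\{0\le k\le n: T^kx\in Y\},
\]
with $\max\emptyset=0$. The transfer operator $\hat T$ is determined by $\int g\,\hat Tf\,d\mu=\int(g\circ T)f\,d\mu$ for $f,g\ge0$. A family of non-negative functions is \emph{uniformly sweeping for $G$} if there are $C$ and $K$ such that $G\le C\sum_{k=0}^K\hat T^kh$ for every member $h$.

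Let $\varphi:Y\to\{1,2,\dots\}$ be the first return time. The induced map $T_Yx=T^{\varphi(x)}x$ preserves $\mu|_Y$ \cite[Section 1.5]{Aa97}. Its transfer operator $Pf=\sum_{l\ge1}\hat T^l(f1_{\{\varphi=l\}})$ acts on functions on $Y$, which we extend by zero when needed. It is positive and satisfies $P1=1$ and $P(f\cdot g\circ T_Y)=g\,Pf$. For a function $\psi$ on $Y$ we write $\psi_j=\sum_{i=0}^{j-1}\psi\circ T_Y^i$. Thus $\varphi_j$ is the time of the $j$th return.

For $k\ge0$ let $Y_k=T^{-k}Y\setminus\bigcup_{0\le l<k}T^{-l}Y$, and for $n\ge1$ let
\[
 w_n=\sum_{k=0}^{n-1}\mu(Y_k),\qquad
 H_n=\frac1{w_n}\sum_{k=0}^{n-1}\hat T^k1_{Y_k}.
\]
The standard identity \cite[(2.3)]{ThZw}
\begin{equation}\label{eq:tower}
 1_{Y_k}=\sum_{l>k}\hat T^{l-k}1_{\{\varphi=l\}}\qquad(k\ge0)
\end{equation}
gives $\hat T^k1_{Y_k}=P1_{\{\varphi>k\}}$, and therefore
\begin{equation}\label{eq:Hn}
 P(\varphi\wedge n)=w_nH_n.
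\end{equation}
Truncating at a real level makes little difference, since for any $\psi\ge0$
\begin{equation}\label{eq:round}
 0\le P(\psi\wedge t)-P(\psi\wedge[t])\le1.
\end{equation}

Set $q(t)=\mu(\varphi>t)$ and $w(t)=\int_Y\varphi\wedge t\,d\mu=\int_0^tq(r)\,dr$, so that $w(n)=w_n$. From now on we assume that
\begin{equation}\label{eq:RV}
 w_n\sim n^{1-\alpha}\ell(n)\qquad(n\to\infty),
\end{equation}
where $\alpha\in(0,1)$ and $\ell$ is positive, measurable and slowly varying at $\infty$. Fix any positive function $a$ with
\[
 a(t)\sim\frac{t^\alpha}{\Gamma(1+\alpha)\Gamma(2-\alpha)\ell(t)}\qquad(t\to\infty),
\]
for example the one used in \cite{Ser}, and put
\[
 \kappa=\frac1{\Gamma(1+\alpha)\Gamma(1-\alpha)}=\frac{\sin(\pi\alpha)}{\pi\alpha}.
\]
The monotone density theorem and Karamata's Abelian theorem \cite[Theorems 1.7.2 and 1.7.1]{BGT} give, as $t\to\infty$,
\begin{gather}
 q(t)\sim(1-\alpha)\frac{w(t)}t\sim\frac\kappa{a(t)},\label{eq:q}\\
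 b(t):=t^2\bigg(\int_0^\infty e^{-r/t}w(r)\,dr\bigg)^{-1}\sim\Gamma(1+\alpha)\,a(t).\label{eq:b}
\end{gather}
We shall also use the following case of the continuity theorem \cite[XIII.1, Theorem 2a]{Fel}: if the Laplace transforms of a sequence of measures on $[0,\infty)$ converge to $\Gamma(1+\alpha)s^{-\alpha}$ for every $s>0$, then their distribution functions converge to $x^\alpha$ for every $x>0$.

\section{Main results}\label{Sec:Main}

The five theorems below are Theorems 3.1, 3.7, 3.9, 3.13 and 3.19 of \cite{Ser}. The assumptions of Section \ref{Sec:Pre}, including \eqref{eq:RV}, are in force. We call a positive sequence $\{c(n)\}$ \emph{admissible} if $c(n)\to0$ and $c(n)n\to\infty$, and we then write
\[
 \rho_n=\frac{c(n)^\alpha\ell(n)}{\ell(c(n)n)}.
\]
By \eqref{eq:q}, the uniform convergence theorem and Potter's bounds \cite[Theorems 1.5.2 and 1.5.6]{BGT},
\begin{equation}\label{eq:rho}
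 a(m)q(r)\sim\kappa\rho_n\to0\qquad\text{whenever $m\sim c(n)n$ and $r\sim n$.}
\end{equation}

\subsection{Estimates related to the Dynkin--Lamperti arcsine law}

\begin{Thm}\label{Thm:Z}
Assume that
\begin{enumerate}
\item[\textup{(A1)}] $\{H_n\}_{n\ge N}$ is uniformly sweeping for $1_Y$, for some $N$;
\item[\textup{(A2)}] $H_n\to H$ in $L^\infty(\mu)$, for some $H\in L^\infty(\mu)$.
\end{enumerate}
Then, for every admissible sequence,
\[
 \mu_H\bigg(\frac{Z_n^Y}n\le c(n)\bigg)\sim\frac{\sin(\pi\alpha)}{\pi\alpha}\,\frac{c(n)^\alpha\ell(n)}{\ell(c(n)n)}\qquad(n\to\infty).
\]
\end{Thm}

\begin{Thm}\label{Thm:Z-weak}
Assume \textup{(A1)}. Let $0\le G\in L^1(\mu)$ be such that $1_Y$ is uniformly sweeping for $G$. Then there is $C_2<\infty$ such that, for every admissible sequence,
\[
 \limsup_{n\to\infty}\frac1{\rho_n}\,\mu_G\bigg(\frac{Z_n^Y}n\le c(n)\bigg)\le C_2.
\]
\end{Thm}

\subsection{Estimates related to the Darling--Kac theorem}

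\begin{Thm}\label{Thm:SY}
Assume that $\sup_n\|H_n\|<\infty$. If $\tilde c(n)>0$, $\tilde c(n)\to0$ and $\tilde c(n)a(n)\to\infty$, then
\[
 \mu_{1_Y}\bigg(\frac{S_n^Y}{a(n)}\le\tilde c(n)\bigg)\sim\frac{\sin(\pi\alpha)}{\pi\alpha}\,\tilde c(n)\qquad(n\to\infty).
\]
\end{Thm}

\subsection{Estimates related to the Lamperti arcsine law}

Let $d\ge2$, and let $Y,A_1,\dots,A_d$ be a measurable partition of $X$ with $\mu(A_i)=\infty$ for all $i$. For $n\ge2$ put
\[
 w_n^{(i)}=\sum_{k=0}^{n-1}\mu(Y_k\cap A_i),\qquad
 H_n^{(i)}=\frac1{w_n^{(i)}}\sum_{k=0}^{n-1}\hat T^k1_{Y_k\cap A_i}.
\]
Fix $\lambda_1,\dots,\lambda_{d-1}\in(0,\infty)$ and set $L_n=\sum_{i<d}\lambda_iS_n^{A_i}$.

\begin{Thm}\label{Thm:SA}
Assume that
\begin{enumerate}
\item[\textup{(C1)}] $A_i\cap T^{-1}A_j=\emptyset$ for $i\ne j$;
\item[\textup{(C2)}] $w_n^{(i)}\sim\beta_in^{1-\alpha}\ell(n)$ for $1\le i\le d$, where $\beta_i>0$ and $\sum_i\beta_i=1$;
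\item[\textup{(C3)}] $\sup_{n\ge2}\|H_n^{(d)}\|<\infty$;
\item[\textup{(C4)}] $\{H_n^{(i)}\}_{n\ge N,\,i<d}$ is uniformly sweeping for $1_Y$, for some $N$;
\item[\textup{(C5)}] for each $i<d$, $H_n^{(i)}\to H^{(i)}$ in $L^\infty(\mu)$, for some $H^{(i)}\in L^\infty(\mu)$.
\end{enumerate}
Let $\tilde H=\sum_{i<d}\beta_i\lambda_i^\alpha H^{(i)}$. Then, for every admissible sequence,
\[
 \mu_{\tilde H}\bigg(\frac{L_n}n\le c(n)\bigg)\sim\beta_d\,\frac{\sin(\pi\alpha)}{\pi\alpha}\,\frac{c(n)^\alpha\ell(n)}{\ell(c(n)n)}\qquad(n\to\infty).
\]
\end{Thm}

Here \eqref{eq:RV} is no additional assumption: it follows from (C2), because $w_n=\mu(Y)+\sum_iw_n^{(i)}$.

\begin{Thm}\label{Thm:SA-weak}
Assume \textup{(C1)--(C4)}. Let $0\le G\in L^1(\mu)$ be such that $1_Y$ is uniformly sweeping for $G$. Then there is $C_2<\infty$ such that, for every admissible sequence,
\[
 \limsup_{n\to\infty}\frac1{\rho_n}\,\mu_G\bigg(\frac{L_n}n\le c(n)\bigg)\le C_2.
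\]
\end{Thm}

The corollaries in \cite[Section 3]{Ser} and the applications in \cite[Section 8]{Ser} use only the statements of these theorems, so we do not repeat them.

\section{Analytical tools}\label{Sec:Ana}

Fix a measurable cost $\psi:Y\to[0,\infty)$. For $t\ge0$ and $f\ge0$ on $Y$, define
\[
 U_tf=\sum_{j\ge0}P^j\big(f1_{\{\psi_j\le t\}}\big).
\]
By duality, for $g\ge0$,
\begin{equation}\label{eq:dual}
 \int_Yg\,U_tf\,d\mu=\int_Y\sum_{j\ge0}1_{\{\psi_j\le t\}}\,g\circ T_Y^j\,d\mu_f.
\end{equation}
Thus $\int_BU_tf\,d\mu$ is the $\mu_f$-integral of the number of visits to $B\subset Y$ made before the total cost exceeds $t$.

\begin{Lem}[Counting the opportunities]\label{Lem:renewal}
Let $h_t=P(\psi\wedge t)/w(t)$. Assume that $\psi\le\Lambda\varphi$ for a constant $\Lambda$, and that $\{h_t\}_{t\ge t_0}$ is uniformly sweeping for $1_Y$, for some $t_0\ge1$. Then the following hold as $t\to\infty$.
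\begin{enumerate}
\item[\textup{(1)}] $\|U_t1\|=O(a(t))$.
\item[\textup{(2)}] If $h_t\to h$ in $L^\infty(Y)$, then $U_th/a(t)\to1$ in $L^\infty(Y)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $R_tf=P(e^{-\psi/t}f)$ and
\[
 V_tf=\sum_{j\ge0}R_t^jf=\sum_{j\ge0}P^j(e^{-\psi_j/t}f).
\]
Since $P(1-e^{-\psi/t})=1-R_t1$, telescoping gives
\begin{equation}\label{eq:telescope}
 V_tP(1-e^{-\psi/t})=1-\lim_{j\to\infty}R_t^j1\le1,
\end{equation}
with equality if $V_t1<\infty$.

(1) Let $t\ge t_0$. An orbit starting in $Y$ visits $Y$ exactly at the times $\varphi_j$. Hence the sweeping assumption gives, on $Y$,
\[
 1\le C\sum_{k=0}^K\hat T^kh_t=C\sum_{j=0}^KP^j\big(h_t1_{\{\varphi_j\le K\}}\big)\le Ce^{\Lambda K}\sum_{j=0}^KR_t^jh_t.
\]
Apply $V_t$. As $V_tR_t^jh_t\le V_th_t$, we get $V_t1\le C'V_th_t$ with $C'$ independent of $t$. Moreover $V_th_t\le2t/w(t)$, by \eqref{eq:telescope} and $\psi\wedge t\le2t(1-e^{-\psi/t})$. So $\|V_t1\|=O(a(t))$, and (1) follows from $U_t1\le eV_t1$.

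(2) From $1-e^{-x/t}=t^{-2}\int_0^\infty e^{-r/t}(x\wedge r)\,dr$ we get
\[
 g_t:=b(t)P(1-e^{-\psi/t})=\frac{\int_0^\infty e^{-r/t}w(r)h_r\,dr}{\int_0^\infty e^{-r/t}w(r)\,dr}.
\]
The denominator tends to infinity, while a bounded range of $r$ contributes $O(1)$ to both integrals, since $\|w(r)h_r\|\le r$. Thus $g_t\to h$ in $L^\infty(Y)$. For $t\ge t_0$ we have seen that $V_t1<\infty$, so $V_tg_t=b(t)$ by \eqref{eq:telescope}. Consequently
\begin{equation}\label{eq:Vh}
 \|V_th-b(t)\|\le\|h-g_t\|\,\|V_t1\|=o(a(t)).
\end{equation}
Take any $t_n\to\infty$ and any sets $B_n\subset Y$ of positive measure. By \eqref{eq:dual},
\[
 F_n(x)=\frac1{a(t_n)\mu(B_n)}\int_{B_n}U_{xt_n}h\,d\mu
\]
is the distribution function of a measure on $[0,\infty)$. By \eqref{eq:Vh} and \eqref{eq:b}, its Laplace transform at $s>0$ satisfies
\[
 \frac1{a(t_n)\mu(B_n)}\int_{B_n}V_{t_n/s}h\,d\mu\to\Gamma(1+\alpha)s^{-\alpha}.
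\]
The continuity theorem gives $F_n(1)\to1$. Since $t_n$ and $B_n$ were arbitrary, this is (2).
\end{proof}

Now take a second measurable function $\xi:Y\to[0,\infty)$, and add up its values over the excursions that start before the total cost exceeds $m$:
\[
 W_m=\sum_{j\ge0}1_{\{\psi_j\le m\}}\,\xi\circ T_Y^j.
\]

\begin{Lem}[One long excursion]\label{Lem:jump}
Assume that $\mu(\xi>t)\sim\beta q(t)$ for some $\beta>0$ and that $\|P(\xi\wedge t)\|=O(w(t))$, as $t\to\infty$. Let $m\ge0$ and $r>0$ depend on $n$ in such a way that $r\to\infty$ and $\delta:=\|U_m1\|\,q(r)\to0$. Then, for each non-negative $f\in L^\infty(Y)$,
\[
 \mu_f(W_m>r)=\int_{\{\xi>r\}}U_mf\,d\mu+o(\delta)\qquad(n\to\infty).
\]
\end{Lem}

\begin{proof}
Let $x_j$ be the $j$th term of $W_m$. For large $n$ we have $\int_YU_m1\,d\mu<\infty$, so almost everywhere only finitely many $x_j$ are non-zero. Put
\[
 N(y)=\#\{j:x_j>y\},\qquad D=r^{-2}\sum_{i<j}(x_i\wedge r)(x_j\wedge r).
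\]
For $0<\varepsilon<1$ we claim that
\begin{equation}\label{eq:Bonf}
 N(r)-D\le1_{\{W_m>r\}}\le N((1-\varepsilon)r)+2D/\varepsilon.
\end{equation}
Indeed, if $N(r)\ge1$, then $W_m>r$ and $D\ge\binom{N(r)}2\ge N(r)-1$. This gives the left inequality. If $W_m>r$ and no $x_j$ exceeds $(1-\varepsilon)r$, then $2r^2D=\sum_jx_j(W_m-x_j)\ge\varepsilon r^2$. This gives the right one.

To estimate $D$, let $\eta=(\xi\wedge r)/r$. By assumption and \eqref{eq:q}, both $\|P\eta\|$ and $\int_Y\eta\,d\mu=\int_YP\eta\,d\mu$ are $O(q(r))$. Writing $j=i+1+k$ and using $\psi_j\ge\psi_k\circ T_Y^{i+1}$, we have
\[
 D\le\sum_{i\ge0}1_{\{\psi_i\le m\}}\,(\eta\cdot g\circ T_Y)\circ T_Y^i,
 \qquad g=\sum_{k\ge0}1_{\{\psi_k\le m\}}\,\eta\circ T_Y^k.
\]
Two applications of \eqref{eq:dual} yield
\begin{align*}
 \int_YD\,d\mu&\le\|U_m1\|\int_Y\eta\cdot g\circ T_Y\,d\mu
 \le\|U_m1\|\,\|P\eta\|\int_Yg\,d\mu\\
 &\le\|U_m1\|^2\,\|P\eta\|\int_Y\eta\,d\mu=O(\delta^2).
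\end{align*}
Also $\int N(y)\,d\mu_f=\int_{\{\xi>y\}}U_mf\,d\mu$ for $y>0$, again by \eqref{eq:dual}. Integrating \eqref{eq:Bonf}, we see that the error in the asserted formula is at most
\[
 \|f\|\,\|U_m1\|\,\mu\big((1-\varepsilon)r<\xi\le r\big)+O(\delta^2/\varepsilon).
\]
After division by $\delta$ this tends to $\|f\|\beta((1-\varepsilon)^{-\alpha}-1)$. Let $\varepsilon\to0$.
\end{proof}

\section{Proofs of Theorems \ref{Thm:Z} and \ref{Thm:Z-weak}}\label{Sec:Z}

Take $\psi=\varphi$. By \eqref{eq:Hn} and \eqref{eq:round}, (A1) gives the sweeping assumption of Lemma \ref{Lem:renewal}, and (A2) gives $h_t\to H$. For $0\le m<n$, the set $Y\cap\{Z_n^Y\le m\}$ is the disjoint union over $j\ge0$ of the sets $\{\varphi_j\le m,\ \varphi\circ T_Y^j>n-\varphi_j\}$. So for $f\ge0$ on $Y$, \eqref{eq:dual} gives
\begin{equation}\label{eq:Z}
 \int_{\{\varphi>n\}}U_mf\,d\mu\le\mu_f(Z_n^Y\le m)\le\int_{\{\varphi>n-m\}}U_mf\,d\mu.
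\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Z}]
Let $f=H$ and $m=c(n)n$. By Lemma \ref{Lem:renewal}(2), the two bounds in \eqref{eq:Z} are asymptotic to $a(m)q(n)$ and $a(m)q(n-m)$. By \eqref{eq:rho}, both are asymptotic to $\kappa\rho_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Z-weak}]
Let $m=c(n)n$. From $G\le C\sum_{k=0}^K\hat T^k1_Y$ and $Z_n^Y\le Z_n^Y\circ T^k+k$ we get
\begin{equation}\label{eq:G}
 \mu_G(Z_n^Y\le m)\le C(K+1)\,\mu_{1_Y}(Z_n^Y\le m+K).
\end{equation}
By \eqref{eq:Z}, the last measure is at most $\|U_{m+K}1\|\,q(n-m-K)$ for large $n$. Lemma \ref{Lem:renewal}(1) provides $M$ with $\|U_t1\|\le Ma(t)$ for large $t$. By \eqref{eq:rho} we may take $C_2=C(K+1)M\kappa$.
\end{proof}

\begin{Rem}
For this cost, $U_nf=\sum_{k=0}^n\hat T^kf$ on $Y$. So \eqref{eq:Z} proves the conclusion of Theorem \ref{Thm:Z}, without (A1) and (A2), for every density $f$ on $Y$ such that $a(n)^{-1}\sum_{k=0}^n\hat T^kf\to1$ uniformly on $Y$. This gives a sufficient condition for replacing $\mu_H$ by another initial distribution, a question raised in \cite[Remark 3.4]{Ser}.
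\end{Rem}

\section{Proof of Theorem \ref{Thm:SY}}\label{Sec:SY}

\begin{proof}[Proof of Theorem \ref{Thm:SY}]
Take $\psi=1$, $\xi=\varphi$ and $m=\tilde c(n)a(n)$. Then $U_m1=[m]+1$ and $W_m=\varphi_{[m]+1}$, so that $Y\cap\{S_n^Y\le m\}=\{W_m>n\}$. By \eqref{eq:Hn} and \eqref{eq:round} we have $\|P(\xi\wedge t)\|=O(w(t))$, and by \eqref{eq:q}
\[
 \delta=([m]+1)q(n)\sim\kappa\tilde c(n)\to0.
\]
Lemma \ref{Lem:jump} with $f=1$ and $r=n$ gives $\mu_{1_Y}(S_n^Y\le m)=\delta+o(\delta)$.
\end{proof}

\section{Proofs of Theorems \ref{Thm:SA} and \ref{Thm:SA-weak}}\label{Sec:SA}

Assume (C1)--(C4). By (C1), an excursion from $Y$ meets at most one of the sets $A_i$, and the time it spends in $A_i$ is $\varphi^{(i)}=(\varphi-1)1_{T^{-1}A_i}$. For $k\ge1$, multiplying \eqref{eq:tower} by $1_{A_i}$ and applying $\hat T^k$ therefore gives $\hat T^k1_{Y_k\cap A_i}=P1_{\{\varphi^{(i)}\ge k\}}$. Hence
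\begin{equation}\label{eq:Hni}
 P(\varphi^{(i)}\wedge n)=w_{n+1}^{(i)}H_{n+1}^{(i)}.
\end{equation}
We take
\[
 \psi=\sum_{i<d}\lambda_i\varphi^{(i)},\qquad\xi=1+\varphi^{(d)},
\]
so that $\psi_j=L_{\varphi_j}$ and $\xi_j=S_{\varphi_j}^{Y\cup A_d}$. Let $\lambda$ and $\Lambda$ be the smallest and the largest of the $\lambda_i$.

We first check the assumptions of the two lemmas. Clearly $\psi\le\Lambda\varphi$. Since the $\varphi^{(i)}$ have disjoint supports,
\[
 h_t=\sum_{i<d}\frac{\lambda_i}{w(t)}P\big(\varphi^{(i)}\wedge(t/\lambda_i)\big).
\]
By (C2) we have $\lambda_iw^{(i)}_{[t/\lambda_i]+1}/w(t)\to\beta_i\lambda_i^\alpha$. In view of \eqref{eq:round} and \eqref{eq:Hni}, (C4) then gives the sweeping assumption of Lemma \ref{Lem:renewal}, and (C5), when it holds, gives $h_t\to\tilde H$. Next, $P(\xi\wedge n)=1+w_n^{(d)}H_n^{(d)}$ by \eqref{eq:Hni}. Thus $\|P(\xi\wedge t)\|=O(w(t))$ by (C3), and $\int_Y\xi\wedge t\,d\mu\sim\beta_dw(t)$ by (C2). The monotone density theorem turns the latter into $\mu(\xi>t)\sim\beta_dq(t)$.

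The link between $L_n$ and $W_m$ is
\begin{equation}\label{eq:sandwich}
 \{W_m>n\}\subset Y\cap\{L_n\le m\}\subset\{W_m>n-m/\lambda\}.
\end{equation}
To prove it, let $J=\max\{j:\psi_j\le m\}$, which is finite because $U_m1$ is bounded. Then $W_m=\xi_{J+1}$. The excursion starting at time $\varphi_J$ has positive cost, so it avoids $A_d$, and $W_m=\xi_J+1\le\varphi_J+1$. Hence $W_m>n$ implies $n\le\varphi_J$ and $L_n\le\psi_J\le m$. Conversely, $L_n\le m$ implies $n<\varphi_{J+1}$. As the orbit is in $Y$ at time $\varphi_{J+1}$, it follows that $W_m>S_n^{Y\cup A_d}\ge n-m/\lambda$.

\begin{proof}[Proof of Theorem \ref{Thm:SA}]
Let $m=c(n)n$, and let $r$ be either $n$ or $n-m/\lambda$. By Lemma \ref{Lem:renewal}(1) and \eqref{eq:rho}, $\delta=O(\rho_n)\to0$. Lemmas \ref{Lem:jump} and \ref{Lem:renewal}(2) now give
\[
 \mu_{\tilde H}(W_m>r)=(1+o(1))\,a(m)\,\mu(\xi>r)+o(\rho_n)\sim\beta_d\kappa\rho_n.
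\]
The theorem follows from \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:SA-weak}]
Let $G\le C\sum_{k=0}^K\hat T^k1_Y$, and put $m=c(n)n+\Lambda K$ and $r=n-m/\lambda$. By Lemma \ref{Lem:renewal}(1) there is $M$ with $\|U_t1\|\le Ma(t)$ for large $t$, so $\delta\le(M\kappa+o(1))\rho_n$ by \eqref{eq:rho}. Since $L_n\le L_n\circ T^k+\Lambda k$, we have, as in \eqref{eq:G},
\[
 \mu_G(L_n\le c(n)n)\le C(K+1)\,\mu_{1_Y}(L_n\le m).
\]
By \eqref{eq:sandwich} and Lemma \ref{Lem:jump} with $f=1$, the last measure is at most $(\beta_d+o(1))\delta$. So we may take $C_2=C(K+1)M\beta_d\kappa$.
\end{proof}

\end{document}
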